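# Push-∗ is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Push-∗, a robot in a rectangular box may push any number of unit blocks at once, no block is fixed, and the robot must reach a goal cell. The problem has been known to be NP-hard since 2000 and was conjectured to be NP-complete. We prove that it is PSPACE-complete. So is the version in which the blocks must be brought to prescribed cells.

## 1. Introduction

An instance of **Push-∗** is a rectangular board whose cells are empty or hold unit blocks, together with a start cell and a goal cell for a robot. The robot moves horizontally or vertically, one cell at a time. It may push a line of blocks of any length by one cell, provided the cell beyond the line is empty. Nothing may leave the board. The question is whether the robot can reach the goal.

**Previous results.** If some blocks may be fixed to the board, the problem is NP-hard [DO] and in fact PSPACE-complete [BOS, DHH]. Without fixed blocks, the best known lower bound is Hoffmann's NP-hardness [Ho, DDHO].

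The version Push-k, in which at most k blocks can be pushed at once, is PSPACE-complete for every fixed k. For k ≥ 2 see [ACD]. The case k = 1 was settled in 2025 by the MIT Hardness Group [MIT] and by DeStefano and Liang [DL]. With bounded strength, a thick enough mass of blocks is a wall. With unlimited strength this fails, and reusable gadgets have seemed difficult to build. The authors of [MIT] ask whether Push-∗ is in NP. DeStefano and Liang call its complexity the final open problem of the family and record the conjecture that it is NP-complete.

**New results.** The conjecture is false unless NP = PSPACE.

**Theorem 1.** *Push-∗ is PSPACE-complete.*

In the *storage* problem, as in Sokoban, the goal is to make the blocks occupy a prescribed set of cells. In Pull?-∗ the robot cannot push, but on each step it may pull any number of the consecutive blocks directly behind it.

**Theorem 2.** *The storage problems for Push-∗ and Pull?-∗, without fixed blocks, are PSPACE-complete.*

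**Method.** We do not build walls. Instead we show that a move off a sparse grid of "streets" leaves a trace that can never be erased (§2), and we force a final audit that detects any such trace (§3). On the streets we build a single zigzag corridor that simulates constraint logic (§§4–5). The robot can still push blocks into distant parts of the corridor. We therefore read the simulated state from what the robot will find on its *next* visit to each place, and prove by counting that this state is always legal (§6).

The idea of detecting misuse at the end comes from checkable gadgets [ACD, MIT]. Using distant empty cells as a budget for digging goes back to [Ho]. The only external results needed for hardness are the two facts stated in §4.

## 2. Holes, streets and counting

Cell (x,y) lies in column x and row y, with y increasing upward. A *hole* is a cell without a block. The robot's own cell is a hole.

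A move from a cell to a neighbour v is possible exactly when there is a hole on the ray that starts at v and continues in the direction of motion. The move *uses* the first such hole q. If q = v, no block moves. Otherwise the move is a *push*: q is *filled*, v becomes a hole, and no other cell changes. A *run* is a sequence of moves.

A cell becomes a hole only when the robot enters it. Given a reference time, call a hole *fresh* if the robot has not been on it from that time on. A fresh hole was a hole at the reference time, and once used it is never fresh again. Hence different moves that use fresh holes use different holes of the reference configuration.

A *street system* is a set of pairwise nonadjacent rows together with a set of pairwise nonadjacent columns.

**Lemma 3.** *If all holes lie on streets at the end of a run, then every move of the run is along a street.*

*Proof.* Suppose all holes lie on streets after some move. The robot's old and new cells are adjacent holes. Since parallel streets are nonadjacent, the line through these two cells is a street. The hole used lies on this line, so all holes were on streets before the move as well. Apply backward induction. ∎

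**Lemma 4.** *Consider a run on a board with columns 0,…,w and N holes, starting with a hole in every column. Let $P_t(x)$ be the number of holes in columns ≤ x at time t.*

*(a) If the robot is in column w at some time ≥ t, then $P_t(x)\le N-(w-x)$.*

*(b) If the robot is in column u at some time ≥ t, then $P_t(x)\ge x-u+1$ for x ≥ u.*

*Proof.* For (a), we need w−x holes to the right of column x. If the robot is in a column ≤ x at time t, its subsequent first entries into columns x+1,…,w use that many fresh holes there. Otherwise, go back to the last time it was in a column ≤ x, or to time 0. The bound held then, and a move ending to the right of x never decreases the number of holes to the right of x. Part (b) is symmetric. ∎

## 3. The audit

**Proposition 5.** *Let C and C′ be configurations of the box [0,w]×[0,h], each with N holes, in which e = (w,h) is the only hole of column w. Fix a street system containing row h but not column w. Suppose that in C′ the robot is at e and all holes are on streets. One can construct in polynomial time a Push-∗ instance with the following properties.*

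*(a) If C′ is reachable from C within the box, the instance is solvable.*

*(b) If the instance is solvable, some run within the box starts at C, moves only along streets, and ends at e with at least as many holes as C′ in each street column.*

### Construction

For a street column x, let $c_x$ be its number of holes in C′. Put $c_w=N+1$, and $c_x=0$ for all other integers x. Let $d_y$ count the holes of C′ in row y, other than e, that are not in street columns. Thus

$$\sum_{x<w}c_x+\sum_y d_y=N-1. \tag{1}$$

Put Y = h+3N+3. For −2N ≤ x ≤ w define

$$\eta_w=Y,\qquad \eta_{x-1}=\eta_x-c_x.$$

Let $E=\eta_{-2N}$, so E > h+N. For −1 ≤ y < E define

$$\xi_{E-1}=-2N,\qquad \xi_{y-1}=\xi_y+d_y.$$

Then $-2N\le\xi_y<-N$. Add the following holes to C.

- A *corridor*: the cells (w,y) for h < y ≤ h+N, and (w+1,y) for h+N ≤ y ≤ Y.
- *West fuel*: one hole in row $\eta_x$ for each x ∈ [−2N,w]. Within a row these occupy columns −2N−1, −2N−2, and so on.
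- *South fuel*: one hole in column $\xi_y$ for each y ∈ [−1,E−1]. Within a column these occupy rows −1, −2, and so on.

All other cells of the bounding rectangle hold blocks. The goal is $(\xi_{-1},-1)$.

### Proof of (a)

Reach C′ and walk along the corridor to (w+1,Y). For x = w,…,−2N, move left into $(x,\eta_x)$ and then down $c_x$ times. The left moves use west fuel. The down moves use the N+1 lower holes of column w and the holes of the street columns.

Next, for y = E−1,…,−1, move down into $(\xi_y,y)$ and then right $d_y$ times. The down moves use south fuel, and the right moves use the remaining holes of the box. This reaches the goal.

### Proof of (b)

Stop a solution when it first reaches row −1. Its last move uses south fuel, so it ends in a negative column. Until Step 4, freshness refers to time 0.

**Step 1: all fuel is accounted for.** For −1 ≤ y < E, let $s_y$ be the time of first entry into the quadrant {column < 0, row ≤ y}. This move goes down or left and uses a fresh hole of the quadrant, which must be south fuel. It cannot go left, since the robot would already be in a negative row. So it goes down into row y. These moves exhaust the south fuel.

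In particular, the robot reaches column −2N. Its first arrival there is a left move using west fuel, so it occurs above row h+N. For −2N ≤ x ≤ w, let $t_x$ be the time of first entry into the quadrant {column ≤ x, row > h+N}. This move goes left or up and uses west fuel. It cannot go up, since the robot has not passed column −2N. So it goes left into column x. These moves exhaust the west fuel.

Consequently, no other move uses fuel.

**Step 2: the entry cells are forced.** Before $t_{x-1}$, the robot visits no cell of column x above the cell it entered at $t_x$. Indeed, a first such visit cannot be an up move, since there is no hole above. It cannot be a left move, which would use fuel. It cannot be a right move, which would start in an unvisited quadrant.

The entry rows therefore do not increase as x decreases. Their multiset is prescribed by the fuel, so the robot is at $(x,\eta_x)$ at time $t_x$.

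Similarly, before $s_{y-1}$ it visits no cell of row y to the left of the cell it entered at $s_y$. A left move would find no hole, a down move would use fuel, and an up move would start in an unvisited quadrant. So the robot is at $(\xi_y,y)$ at time $s_y$.

**Step 3: the corridor closes.** Put $T=t_{w-1}-1$ and I = [0,w−1]×[0,h]. The set

$$\Omega=I\ \cup\ (\{w\}\times[h,Y])\ \cup\ (\{w+1\}\times[h+N,Y])$$

meets every row and column in an interval and contains all initial holes other than fuel. By induction the robot stays in Ω up to time T. The only move using fuel in this period is the one at $t_w$, which ends in Ω.

No other horizontal move in this period removes a block from column w. From the right, such a move would need fuel. From the left, it would need a hole to the right of e.

At time $t_w$, column w has 2N+2 consecutive blocks in rows h+N+1,…,Y−1. Vertical pushes only shift them together, within rows h,…,Y. At time T the robot is at (w,Y−N−1), with N+1 cells of this range above it and exactly 2N+2 below it. So all the cells below it hold blocks.

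The only connection between I and the rest of Ω is e. If e is filled before T, it stays filled up to T, since there is no hole below it or to its right. Moves not contained in the box can affect the box only by filling e. Thus, up to the robot's last visit to e before T, its moves within the box form a run of the box alone. Call it the *inner run*. It leaves N−1 holes in I, and these are unchanged at time T.

**Step 4: there is no return.** From now on, "fresh" and "visited" refer to time T. Define the *depth* of (x,y) as min(x+N, h+N−y). At time T the robot has negative depth, and the only holes of positive depth are the N−1 holes of I.

For each d ≥ 1, the first move reaching depth d goes right or down and uses a fresh hole of depth at least d. So the robot never reaches depth N. In particular it never again visits a cell with x ≥ 0 and y ≤ h.

**Step 5: every hole is audited.** Let x be a street column. By Step 4, a left move into an unvisited cell of column x or x−1 occurs above row h. Up to time $t_{x-1}$ such a move would use fuel. Hence the robot first enters column x−1 at $t_{x-1}$, and before then the only horizontal move into an unvisited cell of column x is at $t_x$. To get from $(x,\eta_x)$ to $(x,\eta_{x-1})$, it therefore makes $c_x$ down moves into unvisited cells. These use $c_x$ fresh holes of I in column x.

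Now let 0 ≤ y ≤ h. The robot visits row y only in negative columns. Before $s_{y-1}$, the only vertical move into an unvisited cell of that row is at $s_y$. So the robot makes $d_y$ right moves into unvisited cells, using $d_y$ fresh holes of I in row y.

By (1), we have accounted for all holes of I. Thus the inner run ends with all holes on streets and with the required column counts. Lemma 3 completes the proof. ∎

## 4. The source problem

A *load graph* has positive integer edge weights ω(f) and integer vertex capacities cap(v). A *placement* puts each edge at one of its endpoints. The *load* of a vertex is the total weight placed there. A placement is *legal* if no load exceeds its capacity. A move transfers one edge to its other endpoint, preserving legality. This is Nondeterministic Constraint Logic, with each directed edge placed at its tail.

**Fact A** [HD]. Given a simple planar load graph with weights 1 and 2 and capacities at most 4, a legal placement, and an edge f, it is PSPACE-hard to decide whether f can eventually be moved.

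**Fact B** [RT, TT]. For a simple planar graph one can compute in polynomial time a *visibility representation* on a grid of polynomial size. Vertices are disjoint horizontal segments. Each edge is a vertical segment joining its two vertices and meeting no other vertex. Any chosen vertex can be made the unique lowest one.

A *grid instance* is a load graph laid out on *sites* (i,j), with *level* 1 ≤ i ≤ n and *pass* 1 ≤ j ≤ J, where J is odd, as follows.

- Vertices are disjoint sets of consecutive sites, each within one level. The remaining sites are *posts*. Each vertex has a post immediately on each side.
- Each edge has its own pair of sites (i,j), (i+1,j), one in each endpoint.
- Level 1 has a single vertex p, occupying passes 2,…,J−1.

**Lemma 6.** *Given a grid instance with capacities at most 9 and legal placements σ°, σ\*, where p has spare capacity in σ\*, it is PSPACE-hard to distinguish the following cases.*

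- *Yes: σ\* is reachable from σ°.*
- *No: p has no spare capacity in any placement reachable from σ°.*

*Proof.* Start from Fact A and double all weights and capacities.

We may subdivide an edge vv′ of weight a into parts of weight a, using new vertices of capacity a. Initially all parts are placed toward the endpoint that held the edge. An original move is simulated by moving the parts one at a time, and each new vertex is empty at some moment of this simulation.

Conversely, in a legal placement the parts placed toward v form an initial segment of the path from v. Regard the original edge as placed at the endpoint toward which all its parts were most recently placed. That endpoint still carries a part, so we obtain a legal sequence in the original graph. If a new vertex is empty, then v and v′ both carry a part, so the original edge can be moved.

Subdivide f, of weight a ≥ 2, by a vertex s. Take a visibility representation with s lowest, on level 2, and subdivide every edge at each level it crosses. Stretch horizontally and pad to create the posts and make J odd. Now s can be emptied if and only if f could be moved.

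Finally we add a latch, in the spirit of [HD]. Extend s over passes 2,…,J−1 and raise its capacity to 2a+1. Add p, with capacity a+1. Join s and p by a light edge of weight a, placed at s, and a heavy edge of weight a+1, placed at p. This defines σ°. Let σ\* be σ° with these two edges swapped.

While the two new edges stay put, s can still hold just one old edge, because 3a > 2a+1. The light edge cannot move first. The heavy edge can move exactly when s holds no old edge. So if f could not be moved, we are in the No case. Otherwise, clear the old edges from s, swap the new edges, and undo all earlier moves. This reaches σ\*. ∎

## 5. The machine

Fix an instance from Lemma 6, and put

$$Z=nJ,\quad u=3J,\quad S=9u,\quad M=2Z(S+1)+u,$$
$$\Delta=2J(M+S),\quad R=\Delta+S+1,\quad L=8R.$$

### Zones

Number the sites z = 0,…,Z−1 in snake order: up pass 1, down pass 2, and so on. Write z⁺ and z⁻ for the next and previous sites on the same level.

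A site z on level i becomes a *zone* in rows 2i−2, 2i−1, 2i. Its entry and exit rows $(A_z,B_z)$ are (2i−2, 2i) on an upward pass and (2i, 2i−2) on a downward pass. Thus

$$B_z=A_{z+1},\qquad A_z=B_{z^+}.$$

Put $X_z=zL$ and $m_z=X_z+L/2$. The *window* $W_z$ consists of columns $m_{z-1}+1,\dots,m_z$, with $W_0=[0,m_0]$. The box has $w=m_{Z-1}$, h = 2n and e = (w,h).

Let $\kappa_z=\mathrm{cap}(v)$ if z belongs to a vertex v. For a post let $\kappa_z=0$, except that $\kappa_0=1$. Zone z has a *rung*, meaning a hole in its middle row, in each column $X_z+ju$ with $0\le j\le\kappa_z$. The streets are the even rows and the rung columns.

### Standard configurations

An *arrangement* of a legal placement consists of integers $0\le l_z\le r_z\le\kappa_z$ and an interval for each edge, subject to three rules.

1. For posts, $l_z=r_z=0$, except that $r_0$ may be 1.
2. If $z_1,\dots,z_k$ are the sites of v in order, then $l_{z_i}=r_{z_i^-}$ for every i, and $r_{z_k}=\mathrm{cap}(v)$.
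3. An edge f placed at its end site z receives an interval $[j,j+\omega(f)]\subseteq[l_z,r_z]$ with j an integer. If two edges are placed at z, the interval of the edge to z−1 precedes that of the edge to z+1. They may share an endpoint.

*Track z* consists of the cells of row $B_z$ from column $X_z+ul_z$ to column $X_{z+1}+ur_{z+1}$. The last track ends at e instead. There is also a track −1, consisting of columns $0,\dots,ur_0$ of row 0.

An edge f between sites z and z+1 is represented by an *item* of uω(f)−1 consecutive blocks on track z. If f is placed at site z′ with interval [j,j+ω(f)], the item lies strictly between columns $X_{z'}+ju$ and $X_{z'}+(j+\omega(f))u$.

In the resulting *standard configuration*, the holes are the rungs and the track cells not covered by items. Here is an upward zone with κ = 4, l = 1, r = 3 and two items, drawn with u = 4. Dots are holes.

```
########.....bbb.........    row B
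####.###.###.###.###.####
.........aaa.....########    row A
```

The holes are connected, since each item can be bypassed on the other track. Every column has a hole. Columns in $[X_z,X_z+S]$ have at most three, and all other columns have exactly one. The total number N of holes does not depend on the placement or arrangement, and

$$N-(w+1)+u\le M. \tag{2}$$

A maximal interval of non-track cells in an even row is a *bar*. Tracks z−1 and z⁺ are consecutive in their row, separated by one bar. Every other bar touches a side of the box and cannot be moved horizontally.

Let $C_0$ be a standard configuration for σ° with $r_0=0$ and the robot at (u,2). Let $C_1$ be one for σ\* with $r_0=1$ and the robot at e. It exists because p has spare capacity in σ\*. Note that $C_1$ has three holes in column u.

**Lemma 7.** *In the Yes case, $C_1$ is reachable from $C_0$.*

*Proof.* At a vertex v, an arrangement is an ordered packing into [0,cap(v)] of edge intervals and of separators $r_z=l_{z^+}$ of length zero. At p we include the separator $r_0$. Any two packings of the same list are connected by unit shifts, since both can be packed to the left.

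Each unit shift can be performed. The robot walks behind the relevant item, or behind the bar corresponding to the separator, and pushes u times. The u cells ahead of that item or bar are holes, and the result is again standard.

To move an edge to its other endpoint v, choose a packing for v that includes the edge. Rearrange v to this packing with the edge omitted. Then walk behind the item and push it along its track into the reserved interval. In this way simulate the moves from σ° to σ\*, rearrange, and walk to e. ∎

## 6. Soundness

**Proposition 8.** *Suppose a run from $C_0$ moves only along streets and ends at e with at least three holes in column u. Then a placement in which p has spare capacity is reachable from σ°.*

### 6.1 Bars cannot move far

Call a run from $C_0$ *tame* if it moves only along streets, makes no vertical push, and never displaces a bar by more than Δ from its initial position.

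Without vertical pushes, bars and items move rigidly and keep their order within each row. We continue to call the space between bars a track. If all displacements are at most Δ+1, then, within the box,

$$\text{track } z \text{ lies in columns } [X_z-R,\;X_{z+1}+R] \text{ and covers } [X_z+R,\;X_{z+1}-R]. \tag{3}$$

In particular, only tracks z−1 and z meet $W_z$, and only track z meets column $m_z$.

**Lemma 9.** *Suppose a run from $C_0$ moves along streets and visits each of columns u and w at some time ≥ T. Then it is tame up to time T.*

*Proof.* Suppose it is tame up to time t−1, where t ≤ T. By (3), the holes of a rung column lie in the three rows of its zone. The middle cell is still a hole, since odd rows are not streets. So the next move is not a vertical push, and at time t all displacements are at most Δ+1.

Let $\delta_z$ be the rightward displacement of the bar following track z−1. For z in the first pass, interpret $\delta_{z^-}$ as 0. Put $F_z=P_t(m_z)-P_0(m_z)$ and $F_{-1}=0$. Lemma 4 and (2) give $|F_z|\le M$.

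The number $F_z$ is the net flow of blocks from columns $\le m_z$ to columns $>m_z$. It equals the sum of the displacements of the bars covering column $m_z$, plus a term of absolute value at most S from the item on track z.

The same bars cover $m_{z-1}$ and $m_z$, except in rows $A_z$ and $B_z$. The exceptional bars have displacements $\delta_z$ and $\delta_{z^-}$. Subtracting the two flows gives

$$|\delta_z-\delta_{z^-}|\le 2(M+S).$$

Summing along the level gives $|\delta_z|\le\Delta$. ∎

Take the run of Proposition 8, and let T be its last time in column u. It is tame up to T. Column u gains no holes afterwards, so it has three holes at time T. Hence

$$(0,0),\dots,(u,0)\text{ are holes at time } T. \tag{4}$$

### 6.2 Straightening the last crossing

After T the run need not be tame, so we replace that part.

**Lemma 10.** *From the configuration at time T, some run along streets reaches e without moving left.*

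*Proof.* In this proof, "visited" and "fresh" refer to the given run from time T on. Let $\theta_z$ be the time of its first visit to column $m_z$. Apply Lemma 4(b) at T, Lemma 4(a) at $\theta_z$, and (2). They show that

$$\text{at most } M \text{ holes to the right of } m_z \text{ are used from } T \text{ to } \theta_z. \tag{5}$$

Call a visit to (x,y), with y even, a *record* if no cell (x′,y) with x′ ≥ x was visited earlier. A horizontal move making a record goes right and uses a fresh hole. We first prove three claims about the run up to $\theta_z$.

**(i)** *For z ≥ 1, no horizontal move makes a record at $(X_z,y)$ with $y\ne A_z$.*

There is no street column strictly between $X_{z-1}+R$ and $X_z$. So such a record would be the last of L−R = 7R records in row y, made by right moves into columns $X_{z-1}+R+1,\dots,X_z$. By (3), the fresh holes they use lie in $[X_z-R,m_z]$ or beyond $m_z$. By (5), at most 5R+1+M < 7R are available.

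**(ii)** *Within columns $[X_z,m_z]$, the robot stays in the three rows of zone z and makes no vertical push.*

As long as this holds, the holes of each rung column there are consecutive and lie in those three rows. So a first violation would be a horizontal entry at column $X_z$ in another even row. This contradicts (i), and is impossible for z = 0.

**(iii)** *At time $\theta_z$ the robot is in row $B_z$.*

Otherwise it has made records in row $A_z$ at columns $X_z+R+1,\dots,m_z$. By (3), these use 3R > M holes beyond $m_z$, contradicting (5).

Call a record at (x,y), with $x\in W_z$, *good* if it occurs by time $\theta_z$ and either $y=A_z$, or $y=B_z$ and $x\ge X_z$. The position at time T is a good record, and so is the first arrival at e. We prove the following by induction on time.

> For every good record there is a *replay*: a run along streets from the configuration at T to the record's cell, with no left moves and no vertical pushes. At its end, every hole that is fresh in the given run at the time of the record is still a hole.

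The initial record has the empty replay. Consider a later good record at (x,y), with $x\in W_z$.

*Suppose it is made by a horizontal move.* The first visit to (x−1,y) was a record. That record is good, by (i) if $x-1\in W_z$ and by (iii) if $x-1=m_{z-1}$. Extend its replay by a right move. The given move uses a fresh hole q, which is also a hole in the replay, so the extension is legal. It uses either q or a cell that holds a block in the given run. The invariant is preserved.

*Suppose it is made by a vertical move.* By (ii), the robot steps from a rung of zone z onto a fresh hole. It entered that rung from its other end (x,y′). The first visit to (x,y′) was a record: to get to the right of column x earlier, the robot would have had to pass through (x,y′) or the unvisited cell (x,y). That record is good. Extend its replay by two steps through the rung. Both cells entered are holes, so nothing is pushed.

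The replay for e proves the lemma. ∎

Now form a new run in four parts:

1. From $C_0$, walk to e and back without pushing.
2. Follow the given run up to T.
3. Follow the run of Lemma 10 to e.
4. Retrace part 3 to column u.

Part 4 needs no pushes, because part 3 only fills cells to the right of its whole trail so far. By Lemma 9, the entire new run is tame. From now on we use this run, and T denotes the end of part 2. The cells in (4) remain holes from T on.

**Lemma 11.** *For each post z ≥ 1, the cells $(X_z,A_z)$ and $(X_z,B_z)$ are always holes.*

*Proof.* Neither adjacent track has an item. The single rung of z is the only passage between tracks < z and tracks ≥ z.

The cell $(X_z,A_z)$ can only be covered by the bar on its right, pushed from a later track. The robot would then be cut off from tracks < z, the only tracks from which that bar can be pushed back. It could never return to column u.

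Symmetrically, if $(X_z,B_z)$ were covered, the robot could never again reach e. But it visits both e and column u after its last push. ∎

### 6.3 Reading the state from the future

Fix t ≤ T. For u ≤ x ≤ w, let τ(x) be the first time ≥ t at which the robot is in column x on an even row. Call that row y(x). Define the *rank* ρ(x) as the number of holes of row y(x) in columns ≤ x at time τ(x).

Although ranks are measured at different times, they are consistent:

$$x<x' \text{ and } y(x)=y(x')\quad\Longrightarrow\quad \rho(x)<\rho(x'). \tag{6}$$

If τ(x) < τ(x′), the robot stays to the left of x′ between these times. The number of holes of the row in columns < x′ therefore does not decrease. If τ(x′) < τ(x), it stays to the right of x, so the number in columns ≤ x does not increase. In both cases ρ(x′) also counts the robot's cell in column x′, which proves (6).

Define a placement $\sigma_t$ as follows. Put the edge on track z at site z if its item is to the left of the robot at time $\tau(m_z)$, and at site z+1 otherwise.

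By part 1 of the run, $\sigma_0=\sigma^\circ$. Passing from t to t+1 changes τ in at most one column, the robot's current one. So $\sigma_t$ and $\sigma_{t+1}$ differ in at most one edge. The next lemma therefore proves Proposition 8.

**Lemma 12.** *Every $\sigma_t$ is legal, and p has spare capacity in $\sigma_T$.*

*Proof.* Let v have sites $z_1,\dots,z_k$. Let $a_i$ and $b_i$ count the columns $x\in W_{z_i}$ with $y(x)=A_{z_i}$ and $y(x)=B_{z_i}$, respectively. By (3),

$$a_i+b_i=L.$$

Let $\alpha_i$ be the length of the item on track $z_i-1$ if $\sigma_t$ places it at $z_i$, and 0 otherwise. Define $\beta_i$ in the same way for track $z_i$.

A rank is determined by the column and by which bars and items lie to the robot's left. For the column $m_z$, the row is $B_z$, and these bars and items are determined by $\sigma_t$. We can therefore compute $\rho(m_z)$ from the bar lengths in $C_0$. This gives three inequalities.

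*Between consecutive sites.* Tracks $z_i-1$ and $z_{i+1}$ are consecutive in one row. Since $r_{z_i}=l_{z_{i+1}}$ in $C_0$,

$$\rho(m_{z_{i+1}})-\rho(m_{z_i-1})=L+1-\alpha_i-\beta_{i+1}.$$

By (6), the columns counted by $a_i$ and $b_{i+1}$ have distinct ranks greater than $\rho(m_{z_i-1})$ and at most $\rho(m_{z_{i+1}})$. Hence

$$a_i+b_{i+1}+\alpha_i+\beta_{i+1}\le L+1\qquad(1\le i<k). \tag{7}$$

*At the right end.* By Lemma 11, the post $z_k^+$ has a permanent hole in row $A_{z_k}$. No block crosses this hole, so its rank is constant. Exactly $L/2+u\,\mathrm{cap}(v)-\alpha_k$ integers lie strictly between $\rho(m_{z_k-1})$ and that rank. Hence

$$a_k+\alpha_k\le L/2+u\,\mathrm{cap}(v). \tag{8}$$

*At the left end.* If v ≠ p, the post $z_1^-$ has a permanent hole in row $B_{z_1}$. The columns counted by $b_1$ have larger ranks than this hole, and $\rho(m_{z_1})$ exceeds its rank by $L/2+1-\beta_1$. If v = p, then $\rho(m_{z_1})=L/2+2-\beta_1$, and all ranks are positive. In either case,

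$$b_1+\beta_1\le L/2+2. \tag{9}$$

Add (7)–(9) and subtract $\sum_i(a_i+b_i)=kL$:

$$\sum_i(\alpha_i+\beta_i)\le u\,\mathrm{cap}(v)+k+1.$$

There are at most 2k items at v, each of length uω−1. Therefore

$$u\cdot\mathrm{load}(v)\le u\,\mathrm{cap}(v)+3k+1.$$

Since k ≤ J−2, we have 3k+1 < u, so load(v) ≤ cap(v).

Finally let t = T and v = p. The cells in (4) stay holes from T on. So every rank counted by $b_1$ exceeds u+1, and (9) improves by u+1. The same calculation gives load(p) ≤ cap(p)−1. ∎

## 7. Proofs of the theorems

All the problems are in PSPACE by Savitch's theorem, since a configuration has polynomial size and moves can be guessed one at a time.

**Proof of Theorem 1.** Take an instance from Lemma 6 and construct $C_0$ and $C_1$. All parameters are polynomial in n and J. Apply Proposition 5 with $C=C_0$ and $C'=C_1$.

In the Yes case, the resulting Push-∗ instance is solvable by Lemma 7 and Proposition 5(a). Conversely, suppose it is solvable. Proposition 5(b) gives a run from $C_0$ along streets that ends at e with at least three holes in column u. By Proposition 8, we are not in the No case. ∎

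**Proof of Theorem 2.** For pushing, start from $C_0$ and prescribe the block cells of $C_1$. Lemma 7 handles the Yes case. Conversely, a run reaching these block positions can be extended by a walk to e. By Lemma 3 it moves along streets, so Proposition 8 excludes the No case.

The moves of Pull?-∗ are exactly the time reversals of the moves of Push-∗. For pulling, start from $C_1$ and prescribe the block cells of $C_0$. The robot's position is immaterial, because both hole sets are connected. ∎

The proof does not cover PushPush-∗, in which pushed blocks slide until they meet an obstacle.
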